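\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[mathscr]{eucal}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\M}{\mathscr{M}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Equality of Bajraktarevi\'c and Cauchy means]{A short proof of the P\'ales--Zakaria theorem on the equality of two-variable generalized quasiarithmetic means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P\'ales and Zakaria characterized the equality of a two-variable Bajraktarevi\'c mean and a Cauchy mean by nine equivalent conditions, assuming that the generators are eight times continuously differentiable. In particular, such a mean is quasiarithmetic. We give a short, self-contained proof under the same assumptions. No derivative of either mean is computed. Instead, along a level curve of one mean, the equality forces a solution of a second-order linear differential equation to be odd, and a few Taylor coefficients of this equation settle the problem.
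\end{abstract}

\maketitle

\section{\bf Introduction}

The arithmetic, geometric and harmonic means, and all other power means, arise from one construction. Let $I$ be a nonempty open interval. A continuous strictly monotone function $\varphi:I\to\R$ generates the \emph{quasiarithmetic mean}
\[
 \A_\varphi(x,y):=\varphi^{-1}\Big(\frac{\varphi(x)+\varphi(y)}2\Big)\qquad(x,y\in I).
\]
On $\R_+$, the homogeneous quasiarithmetic means are exactly the power means \cite[Chapter III]{HLP}. Gini \cite{Gin} and Stolarsky \cite{Sto} each embedded the power means in a two-parameter family, and Alzer and Ruscheweyh \cite{AR} proved that the two families have no other common member.

Both families belong to a class introduced by Losonczi and P\'ales \cite{LP}. For $n\ge1$, let $\C_n(I)$ be the set of pairs $(f,g)$ of $C^n$ functions on $I$ such that $g>0$ and $W_{f,g}:=f'g-fg'$ has no zero. Such a pair and a Borel probability measure $\mu$ on $[0,1]$ determine the \emph{generalized quasiarithmetic mean}
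\[
 \M_{f,g;\mu}(x,y):=\Big(\frac fg\Big)^{-1}
 \bigg(\frac{\int f(tx+(1-t)y)\,d\mu(t)}{\int g(tx+(1-t)y)\,d\mu(t)}\bigg),
\]
which is of class $C^n$ on $I^2$ by the chain rule. With the Dirac measures $\delta_0,\delta_1$ and the Lebesgue measure $\lambda$, put
\[
 \B_{f,g}:=\M_{f,g;(\delta_0+\delta_1)/2},\qquad \D_{h,k}:=\M_{h,k;\lambda}.
\]
The first is a \emph{Bajraktarevi\'c mean} \cite{Baj}. The second is the \emph{Cauchy mean} \cite{LS} generated by primitives of $h$ and $k$. The pairs $(x^a,x^b)$ with $a\ne b$ and $(x^a\log x,x^a)$ give the Gini means in the first case and the Stolarsky means in the second.

Within each of these two classes, the equality problem was solved for smooth generators by Losonczi \cite{Los99,Los03}, and it was revisited in \cite{LPZ}. For two Bajraktarevi\'c means, the regularity was lowered in \cite{PZ21}. The quasiarithmetic members of the first class are described in \cite{DMP,PZ20}, and those of the second in \cite{KP,LovPZ}. The mixed equation $\B_{f,g}=\D_{h,k}$ was solved in $\C_8(I)$ by P\'ales and Zakaria \cite[Theorem 5.9]{PZ}. Their proof computes the derivatives of orders $2$, $4$, $6$ and $8$ of both means at the diagonal by Fa\`a di Bruno's formula, reduces the resulting nonlinear system by a long elimination, and then applies the characterization theorems of \cite{PZ20,LovPZ}.

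The purpose of this note is to give a simpler proof of their theorem, stated below as Theorem~\ref{main}. There are two simplifications. First, we make $W_{f,g}=1$ by a change of variable. This is the classical centro-affine arc length. It is used in \cite{PZ20,LovPZ} to integrate the final differential equations, whereas we apply it at the start. Second, we fix the \emph{value} of $\B_{f,g}(x,y)$ rather than the midpoint of $x$ and $y$. In a suitable local coordinate, the level curve consists of the pairs $(s,-s)$, so the equality of the means becomes a parity condition on a solution of a \emph{linear} equation. Parity conditions of this kind are familiar from the center problem for Li\'enard systems (see \cite{Chr}). The proof of the theorem uses none of the results cited above.

\section{\bf Auxiliary results on the measures and the generators}

In \cite{PZ}, for $\ell,c>0$, the symbol $\pi(\ell,c)$ denotes the probability measure on $[0,1]$, if there is one, whose odd moments about $\frac12$ vanish and whose $2n$th moment about $\frac12$ is $\frac{(2n)!}{n!}\ell^n\prod_{i=0}^{n-1}\frac{c}{1+ic}$. The theorem concerns
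\[
 \mu=\pi(\ell,2)\qquad\mbox{and}\qquad\nu=\pi(\ell,\tfrac23).
\]
With $\theta:=4\sqrt\ell$, their even moments are $(\theta/2)^{2n}$ and $(\theta/2)^{2n}/(2n+1)$. The second moment of $\mu$ is at most $\frac14$, so $0<\theta\le1$. Since moments determine a measure on $[0,1]$, $\mu$ is uniform on the two points $\frac{1\pm\theta}2$ and $\nu$ is uniform on the segment between them. Hence
\begin{equation}\label{T}
 \M_{f,g;\mu}=\B_{f,g}\circ T,\qquad \M_{h,k;\nu}=\D_{h,k}\circ T,
\end{equation}
where $T(x+t,x-t):=(x+\theta t,x-\theta t)$. In the principal case $\ell=\frac1{16}$, the map $T$ is the identity.

We regard a pair of functions as a plane curve and write $[X,Y]:=X_1Y_2-X_2Y_1$. For $X\in\C_1(I)$ and $x,y,z\in I$ with $x\ne y$, the definitions give
\begin{equation}\label{imp}
\begin{aligned}
 \B_X(x,y)=z\quad&\Longleftrightarrow\quad[X(x)+X(y),X(z)]=0,\\
 \D_X(x,y)=z\quad&\Longleftrightarrow\quad\Big[\int_y^xX,\,X(z)\Big]=0.
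\end{aligned}
\end{equation}
For $X\in\C_2(I)$ we have $W_X=[X',X]$ and $W_X'=[X'',X]$. Thus $W_X$ is constant if and only if $X''=RX$ for a scalar function $R$. In general,
\[
 \Phi_X:=\frac{W_X'}{W_X}\qquad\mbox{and}\qquad\Psi_X:=-\frac{[X'',X']}{W_X}
\]
are the unique functions with $X''=\Phi_XX'+\Psi_XX$. We write $X\sim Y$ if $Y$ is the image of $X$ under a constant invertible matrix. The pair $(S_a(t),C_a(t))$ stands for
\[
 (\sin\sqrt{-a}\,t,\ \cos\sqrt{-a}\,t),\qquad (t,1),\qquad(\sinh\sqrt a\,t,\ \cosh\sqrt a\,t)
\]
when $a<0$, $a=0$, $a>0$, respectively. It is a basis of the solutions of $y''=ay$. All cube roots are real.

Given $(f,g),(h,k)\in\C_8(I)$, let $\omega$ be a primitive of $W_{f,g}$. It is a $C^8$ diffeomorphism of $I$ onto an open interval $J$. Define $F\in\C_8(J)$ and $H\in\C_7(J)$ by
\begin{equation}\label{FH}
 (f,g)=F\circ\omega,\qquad (h,k)=|\omega'|\cdot H\circ\omega.
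\end{equation}
The chain rule gives
\begin{equation}\label{W}
 W_F=1,\qquad W_{h,k}=W_{f,g}^3\cdot W_H\circ\omega,
\end{equation}
and \eqref{imp}, with a substitution in the integral, gives
\begin{equation}\label{conj}
 \omega(\B_{f,g}(x,y))=\B_F(\omega(x),\omega(y)),\qquad
 \omega(\D_{h,k}(x,y))=\D_H(\omega(x),\omega(y)).
\end{equation}
We shall see that each of the nine conditions of the theorem is equivalent to
\begin{equation}\tag{$*$}\label{star}
 F''=aF\quad\mbox{and}\quad H''=bH\quad\mbox{for some }a,b\in\R.
\end{equation}
The next three lemmas serve to translate \eqref{star}. In substance they are known (see \cite{DMP,KP,LovPZ,PZ20}), and we include direct proofs.

\begin{lemma}\label{psi}
If $F''=PF$ and $H''=QH$ for scalar functions $P$ and $Q$, then
\[
 \Psi_{f,g}=W_{f,g}^2\cdot P\circ\omega,\qquad
 \Psi_{h,k}=W_{f,g}^2\cdot Q\circ\omega+\tfrac13\Phi_{h,k}'-\tfrac29\Phi_{h,k}^2.
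\]
\end{lemma}

\begin{proof}
Put $X:=(f,g)$, $Y:=(h,k)$ and $\Phi:=\omega''/\omega'$. Differentiating $X'=\omega'\cdot F'\circ\omega$ and $Y'-\Phi Y=|\omega'|\omega'\cdot H'\circ\omega$, we get
\[
 X''=\Phi X'+\omega'^2(P\circ\omega)X,\qquad
 Y''=3\Phi Y'+\big(\omega'^2(Q\circ\omega)+\Phi'-2\Phi^2\big)Y.
\]
It remains to read off the coefficients.
\end{proof}

\begin{lemma}\label{conic}
Let $X\in\C_2(J)$ satisfy $X''=RX$. Then $R$ is constant if and only if some quadratic form equals $1$ on the range of $X$.
\end{lemma}

\begin{proof}
If $R=a$ is constant, then $X\sim(S_a,C_a)$, and $C_a^2-\operatorname{sgn}(a)S_a^2=1$. Conversely, let $\langle X,X\rangle=1$ for a symmetric bilinear form. Differentiating twice gives $\langle X,X'\rangle=0$ and $\langle X',X'\rangle=-R$. So $-R$ has the derivative $2R\langle X,X'\rangle=0$.
\end{proof}

\begin{lemma}\label{suff}
Let $(f,g),(h,k)\in\C_1(I)$, let $\varphi:I\to\R$ be differentiable and strictly monotone, and let $a,b\in\R$. If
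\begin{equation}\label{SC}
 (f,g)\sim(S_a\circ\varphi,C_a\circ\varphi),\qquad
 (h,k)\sim(\varphi'\cdot S_b\circ\varphi,\ \varphi'\cdot C_b\circ\varphi),
\end{equation}
then $\B_{f,g}=\A_\varphi=\D_{h,k}$.
\end{lemma}

\begin{proof}
We have $(f,g)=X\circ\varphi$ and $(h,k)=\varphi'\cdot Y\circ\varphi$, where $X''=aX$ and $Y''=bY$. Write $\varphi(x)=c+d$ and $\varphi(y)=c-d$. By the addition formulas,
\[
 X(c+d)+X(c-d)=2C_a(d)X(c),\qquad
 \int_y^x(h,k)=\int_{c-d}^{c+d}Y=2\Big(\int_0^dC_b\Big)Y(c).
\]
Now apply \eqref{imp} with $z=\varphi^{-1}(c)=\A_\varphi(x,y)$.
\end{proof}

\section{\bf Expansions along the level curves of a Bajraktarevi\'c mean}

In this section we assume that $F\in\C_8(J)$, $H\in\C_7(J)$, $W_F=1$, and that, for every $z\in J$,
\begin{equation}\label{contact}
 \B_F(x,y)-\D_H(x,y)=o(|x-y|^8)\qquad\mbox{as }(x,y)\to(z,z).
\end{equation}
Since $W_F$ is constant, $F''=PF$ with $P\in C^6$. Fix $z\in J$ and put
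\[
 u(t):=[F(t),F(z)],\qquad v(t):=\frac{[H(t),H(z)]}{W_H(z)}.
\]
Then $u(z)=v(z)=0$, $u'(z)=v'(z)=1$ and $u''=Pu$. We use $s=u(t)$ as a coordinate near $z$, and define $p\in C^6$ and $E,r\in C^7$ near $s=0$ by
\[
 P=p\circ u,\qquad u'^2=E\circ u,\qquad v=u'\cdot r\circ u.
\]
These functions depend on $z$. They satisfy $r(0)=0$, $r'(0)=1$, $E(0)=1$ and $E'=2sp$. Since $u''=(sp)\circ u$ and $u'''=u'\cdot(sp)'\circ u$, every $C^2$ function $w$ satisfies
\begin{equation}\label{L}
 (u'\cdot w\circ u)''=u'\cdot(Lw)\circ u,\qquad\mbox{where}\quad Lw:=Ew''+3spw'+(sp)'w.
\end{equation}
For a function $w$ of $s$, let $w_n$ denote the coefficient of $s^n$ in its expansion at $0$. We have $E_1=0$ and $E_{j+2}=2p_j/(j+2)$, so multiplying out the three terms of $Lw$ gives
\begin{equation}\label{coef}
 (Lw)_n=(n+2)(n+1)w_{n+2}+\sum_{j+m=n}\Big(\frac{2m(m-1)}{j+2}+3m+j+1\Big)p_jw_m.
\end{equation}
We use this for $w=p'\in C^5$ with $n\le2$, and for $w=r$ with $n\le6$. The following lemma justifies the second use, and it is the only place where \eqref{contact} enters.

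\begin{lemma}\label{odd}
We have $H''=QH$ with $Q\in C^5$. If $q$ is defined by $Q=q\circ u$, then $Lr=qr$ and
\[
 r(s)=s+r_3s^3+r_5s^5+r_7s^7+o(s^8).
\]
This expansion may be differentiated twice.
\end{lemma}

\begin{proof}
For small $s\neq0$, let $x:=u^{-1}(s)$ and $y:=u^{-1}(-s)$. Then $x-y=O(s)$, and $u(x)+u(y)=0$ means that $\B_F(x,y)=z$. By \eqref{contact}, $\tilde z:=\D_H(x,y)=z+o(s^8)$. Using \eqref{imp}, we obtain
\begin{equation}\label{int}
 W_H(z)\int_{-s}^sr=\Big[\int_y^xH,\,H(z)\Big]=\Big[\int_y^xH,\,H(z)-H(\tilde z)\Big]=o(s^9).
\end{equation}
In particular $r''(0)=0$, and so $W_H'(z)/W_H(z)=v''(z)=(Lr)(0)=0$. As $z$ is arbitrary, $W_H$ is constant and $H''=QH$ with $Q\in C^5$. Therefore $v''=Qv$, which is $Lr=qr$ by \eqref{L}.

Write this equation as $Er''=(q-(sp)')r-3spr'$. The factor $q-(sp)'$ is of class $C^5$, and it is multiplied by $r$, which vanishes at $0$. The functions $E$, $r$ and $spr'$ are of class $C^6$. Hence $r''$ is a polynomial plus $o(s^6)$. Integrating twice, we get expansions of $r'$ and $r$ with remainders $o(s^7)$ and $o(s^8)$. By \eqref{int}, the even coefficients of $r$ vanish.
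\end{proof}

\begin{proposition}\label{const}
The functions $P$ and $Q$ are constant.
\end{proposition}

\begin{proof}
By \eqref{coef} and Lemma~\ref{odd}, the coefficients of $s$, $s^2$, $s^3$, $s^4$ and $s^6$ in $Lr-qr=0$ give
\begin{align*}
 6r_3+(4p_0-q_0)&=0,\\
 5p_1-q_1&=0,\\
 20r_5+(16p_0-q_0)r_3+(6p_2-q_2)&=0,\\
 (15p_1-q_1)r_3+(7p_3-q_3)&=0,\\
 (\tfrac{91}3p_1-q_1)r_5+(\tfrac{77}5p_3-q_3)r_3+(9p_5-q_5)&=0.
\end{align*}
Since $u'(z)=1$ and $u''(z)=0$, we have $p_0=P(z)$, $p_1=P'(z)$, $2p_2=P''(z)$ and $q_1=Q'(z)$. The second equation holds for every $z$, so $Q=5P+\kappa$ on $J$ for a constant $\kappa$. Thus $q=5p+\kappa$, and the other four equations become
\begin{equation}\label{four}
\begin{aligned}
 6r_3&=p_0+\kappa,\qquad& 20r_5&=-(11p_0-\kappa)r_3-p_2,\\
 p_3&=-5p_1r_3,& 3p_5&=p_1(39r_3^2-19r_5).
\end{aligned}
\end{equation}
Inserting the first two into the last one, we get
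\begin{equation}\label{first}
 60p_5=p_1\big((339p_0+111\kappa)r_3+19p_2\big).
\end{equation}

We now compute $p_5$ in a second way. Since $P'=u'\cdot p'\circ u$, formula \eqref{L} gives $P'''=u'\cdot L(p')\circ u$. At the point $z$, by \eqref{coef} and \eqref{four}, this reads $P'''(z)=6p_3+p_0p_1=-(4p_0+5\kappa)p_1$. As $z$ is arbitrary,
\begin{equation}\label{third}
 P'''=-(4P+5\kappa)P'\qquad\mbox{on }J.
\end{equation}
Consequently $L(p')=-(4p+5\kappa)p'$. The coefficients of $s^2$ on the two sides give
\[
 60p_5+27p_0p_3+13p_1p_2=-3(4p_0+5\kappa)p_3-12p_1p_2.
\]
With $p_3=-5p_1r_3$, this is
\begin{equation}\label{second}
 60p_5=p_1\big((195p_0+75\kappa)r_3-25p_2\big).
\end{equation}

Subtracting \eqref{second} from \eqref{first}, we find $p_1\big(44p_2+36(4p_0+\kappa)r_3\big)=0$, that is,
\[
 P'\cdot\big(11P''+3(P+\kappa)(4P+\kappa)\big)=0\qquad\mbox{on }J.
\]
We finish with the same kind of argument as in \cite[Lemma 5.8]{PZ}. On the open set where $P'\ne0$, the second factor vanishes. Differentiating it and using \eqref{third}, we get
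\[
 0=11P'''+3(8P+5\kappa)P'=-20(P+2\kappa)P'.
\]
So $P=-2\kappa$, and hence $P'=0$, on this open set, which must therefore be empty. Thus $P$ and $Q=5P+\kappa$ are constant.
\end{proof}

\section{\bf Necessary and sufficient conditions for the equality of the two means}

We can now prove the theorem of P\'ales and Zakaria. For $x\in I$ and small $t$, put $m_{x;f,g;\mu}(t):=\M_{f,g;\mu}(x+\frac t2,x-\frac t2)$. The role of the map $T$ from \eqref{T} in (vii) and (viii) is explained in Remark~\ref{rem}.

\begin{theorem}\label{main}
Let $\mu=\pi(\ell,2)$, $\nu=\pi(\ell,\frac23)$ and $(f,g),(h,k)\in\C_8(I)$. The following nine conditions are equivalent.
\begin{enumerate}[(i)]
\item $\M_{f,g;\mu}=\M_{h,k;\nu}$ on $I^2$.
\item $\M_{f,g;\mu}=\M_{h,k;\nu}$ on an open set that contains a dense subset of the diagonal of $I^2$.
\item $m_{x;f,g;\mu}^{(2i)}(0)=m_{x;h,k;\nu}^{(2i)}(0)$ whenever $x\in I$ and $1\le i\le4$.
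\item $\Phi_{h,k}=3\Phi_{f,g}$ and, for some $a,b\in\R$,
\[
 \Psi_{f,g}=aW_{f,g}^2,\qquad \Psi_{h,k}=bW_{h,k}^{2/3}+\tfrac13\Phi_{h,k}'-\tfrac29\Phi_{h,k}^2.
\]
\item For some $\alpha,\beta,\gamma,\delta,\varepsilon,\zeta,\eta\in\R$,
\[
 \alpha f^2+\beta fg+\gamma g^2=1,\qquad \delta h^2+\varepsilon hk+\zeta k^2=W_{h,k}^{2/3},\qquad W_{h,k}=\eta W_{f,g}^3.
\]
\item For some $\eta,\rho\in\R$ and some real polynomials $R_1,R_2$ of degree at most two, positive on the ranges of $f/g$ and $h/k$, respectively,
\begin{gather*}
 g=R_1^{-1/2}\circ\frac fg,\qquad k=\Big|\Big(\frac hk\Big)'\Big|\cdot R_2^{-3/2}\circ\frac hk,\\
 \Big(\int\frac1{R_2}\Big)\circ\frac hk=\eta^{1/3}\Big(\int\frac1{R_1}\Big)\circ\frac fg+\rho.
\end{gather*}
\item $\M_{f,g;\mu}=\A_\varphi\circ T=\M_{h,k;\nu}$ on $I^2$ for $\varphi=\int W_{f,g}$.
\item $\M_{f,g;\mu}=\A_\varphi\circ T=\M_{h,k;\nu}$ on $I^2$ for some continuous strictly monotone $\varphi:I\to\R$.
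\item The relations \eqref{SC} hold for some differentiable strictly monotone $\varphi:I\to\R$ and some $a,b\in\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\omega$, $F$, $H$ be as in \eqref{FH}. The implications (vii)$\Rightarrow$(viii)$\Rightarrow$(i)$\Rightarrow$(ii) are trivial.

\emph{(ii)$\Rightarrow$(iii).} The function
\[
 \Delta(x,t):=\B_{f,g}(x+t,x-t)-\D_{h,k}(x+t,x-t)
\]
is of class $C^8$, is even in $t$, and vanishes for $t=0$. By \eqref{T}, $m_{x;f,g;\mu}(t)-m_{x;h,k;\nu}(t)=\Delta(x,\theta t/2)$. So (iii) says that $\partial_t^i\Delta(x,0)=0$ for all $x\in I$ and $0\le i\le8$. Under (ii), this holds for a dense set of $x$, and hence for all $x$ by continuity.

\emph{(iii)$\Rightarrow$\eqref{star}.} By Taylor's formula, $\Delta(x,t)=t^8\partial_t^8\Delta(x,\xi)/8!$ for some $|\xi|\le|t|$. Since $\partial_t^8\Delta$ is continuous and vanishes for $t=0$, we get $\Delta(x,t)=o(t^8)$ as $(x,t)\to(x_0,0)$, for every $x_0\in I$. The maps $\omega$ and $\omega^{-1}$ are locally Lipschitz, so \eqref{conj} turns this into \eqref{contact}. Proposition~\ref{const} gives \eqref{star}.

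\emph{\eqref{star}$\Rightarrow$(ix), \eqref{star}$\Rightarrow$(vii) and (ix)$\Rightarrow$(viii).} Under \eqref{star}, $F\sim(S_a,C_a)$ and $H\sim(S_b,C_b)$. As $\omega'$ has constant sign, \eqref{SC} holds with $\varphi=\omega$. By Lemma~\ref{suff} and \eqref{T}, every $\varphi$ as in (ix) satisfies $\M_{f,g;\mu}=\A_\varphi\circ T=\M_{h,k;\nu}$. This proves all three implications. Thus (i)--(iii), (vii)--(ix) and \eqref{star} are equivalent.

\emph{(iv)$\Leftrightarrow$\eqref{star}$\Leftrightarrow$(v).} By \eqref{W}, the first equality in (iv) and the last one in (v) each say that $W_H$ is constant, and this also follows from \eqref{star}. So we may assume that $W_H$ equals a constant $\eta\ne0$. Then $F''=PF$, $H''=QH$ and $W_{h,k}^{2/3}=\eta^{2/3}W_{f,g}^2$. By Lemma~\ref{psi}, the rest of (iv) says that $P$ and $Q$ are constant, which is \eqref{star}. By \eqref{FH}, the rest of (v) says that one quadratic form equals $1$ along $F$ and another equals $\eta^{2/3}$ along $H$. By Lemma~\ref{conic}, this too is equivalent to \eqref{star}.

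\emph{(v)$\Leftrightarrow$(vi).} Write $R_1(t)=\alpha t^2+\beta t+\gamma$ and $R_2(t)=\delta t^2+\varepsilon t+\zeta$. The first two equalities in (v) read
\[
 R_1\circ\frac fg=\frac1{g^2},\qquad R_2\circ\frac hk=\frac{W_{h,k}^{2/3}}{k^2}.
\]
Since $(h/k)'=W_{h,k}/k^2$, they are equivalent to the positivity requirements and the first two equalities in (vi). When they hold, the derivatives of $(\int1/R_1)\circ(f/g)$ and $(\int1/R_2)\circ(h/k)$ are $W_{f,g}$ and $W_{h,k}^{1/3}$. So the third equality in (vi) holds for some $\rho$ if and only if $W_{h,k}=\eta W_{f,g}^3$.
\end{proof}

\begin{remark}\label{rem}
In the arXiv version of \cite{PZ}, conditions (vii) and (viii) have $\A_\varphi$ in place of $\A_\varphi\circ T$. For $\ell=\frac1{16}$ the two statements coincide. For $\ell<\frac1{16}$, that is, for $\theta<1$, the map $T$ cannot be omitted. Indeed, on $I=\R$ the pairs $(e^x,1)$ and $(e^{2x},e^x)$ satisfy (ix) with $\varphi=\exp$ and $a=b=0$, and the common mean is
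\[
 M(x+t,x-t)=x+\log\cosh(\theta t).
\]
If $M$ were quasiarithmetic, then $\exp M(\log x,\log y)$ would be a homogeneous quasiarithmetic mean, hence a power mean. Then $M(t,-t)/t$ would tend to $0$, $1$ or $-1$ as $t\to\infty$. But the limit is $\theta$.
\end{remark}

The two consequences drawn in \cite{PZ} follow as they do there. The second is the theorem of Alzer and Ruscheweyh.

\begin{corollary}
If $(f,g),(h,k)\in\C_8(I)$ and $\B_{f,g}=\D_{h,k}$, then this mean is quasiarithmetic. In particular, a Gini mean that is also a Stolarsky mean is a power mean.
\end{corollary}

\begin{proof}
The first assertion is (i)$\Rightarrow$(viii) for $\ell=\frac1{16}$. Gini and Stolarsky means have generators in $\C_8(\R_+)$ and are homogeneous, which gives the second.
\end{proof}

P\'ales and Zakaria also ask whether the first assertion remains true for merely continuous generators. The argument above does not answer that question.

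\end{document}
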